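\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\1}{\mathbf 1}
\newcommand{\vep}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\ol}{\overline}

\begin{document}
\title[Regular variation of the stochastic heat equation]{Regular variation of the stochastic heat equation with multiplicative L\'evy noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Finite products of independent regularly varying factors are regularly varying. The solution of the stochastic heat equation with multiplicative L\'evy noise is a sum of such products with an unbounded number of factors, and its tail has been known only up to factors that tend to infinity. We prove that the solution is regularly varying, both for heavy-tailed noise, including stable noise, and for light-tailed noise of finite variation. We also determine the leading correction to the power law, with its exact constant. These results are then applied to spatial maxima. We identify the constants in their almost sure growth, for which Chong and Kevei obtained upper and lower bounds, and we prove a Fr\'echet limit theorem for heavy-tailed noise.
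\end{abstract}
\maketitle

\section{Introduction}

\subsection{Regular variation of products -- finitely many factors}
A non-negative random variable $X$ is \emph{regularly varying with index $\alpha>0$} if
\[
\frac{\P(X>bR)}{\P(X>R)}\to b^{-\alpha},\qquad R\to\infty,\quad b>0;
\]
see Bingham et al.~\cite{BGT}. Suppose that $X$ is multiplied by an independent factor. If this factor has a moment of order larger than $\alpha$, Breiman's lemma \cite{Br} gives the tail of the product. If it has the same index as $X$, there is no such formula in general, but the product is still regularly varying; this is due to Embrechts and Goldie \cite{EG}. Products with a random number of factors were studied by Cohen and Mikosch \cite{CM}.

Dyszewski and Mikosch \cite{DM} extended the closure property to homogeneous functions of independent regularly varying vectors. Their proof splits the tail event according to the sizes of the factors. Where a given factor has to be large, they condition on the other one and use the regular variation of this single factor, uniformly in the conditioning. The tail of the product serves as a normalization and is never computed. For this reason the argument also covers products in which every additional factor makes the tail heavier by an order of magnitude.

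We apply this idea to a model in which the number of relevant factors tends to infinity with the level, and in which the factors are not given in advance.

\subsection{Regular variation of products -- the stochastic heat equation}
Consider
\begin{equation}\label{eq:she}
\partial_tu=\tfrac12\Delta u+u\,\dot\Lambda\quad\text{on }(0,\infty)\times\R^d,\qquad u(0,\cdot)=1,
\end{equation}
where $\dot\Lambda$ is a L\'evy space-time white noise without Gaussian part, whose L\'evy measure $\lambda\ne0$ lives on $(0,\infty)$. The solution is constructed in Berger et al.~\cite{BCL}. It is the partition function of the continuum directed polymer of Berger and Lacoin \cite{BL}. We write $g(s,x)=(2\pi s)^{-d/2}e^{-|x|^2/(2s)}$, $\ol\lambda(z)=\lambda((z,\infty))$ and
\[
\kappa=1+\frac2d,\qquad \vt_p=1-\frac{(p-1)d}2,\qquad c_p=(2\pi)^{(1-p)d/2}p^{-d/2},
\]
so that
\begin{equation}\label{eq:gp}
g(s,x)^p=c_p\,s^{\vt_p-1}g(s/p,x),\qquad p>0.
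\end{equation}

The value $u(t,x)$ is a sum, over chains of atoms of the noise, of products of jump sizes and heat kernels. Both kinds of factors can have power tails: the Lebesgue measure of $\{g>v\}$ is proportional to $v^{-\kappa}$.

For \emph{additive} noise, Chong and Kevei \cite{CKadd} found the exact tail of the solution. For equation \eqref{eq:she}, the best results known to us are in their paper \cite{CK}. If $\ol\lambda(z)\sim c_\lambda z^{-\alpha}$ with $\alpha<\kappa$, then by \cite[Theorem 3.1]{CK},
\begin{equation}\label{eq:ck}
C_1R^{-\alpha}e^{C_1(\log R)^{1/(1+\vt_\alpha)}}\le\P(u(t,x)>R)\le C_2R^{-\alpha}e^{C_2(\log R)^{1/(1+\vt_\alpha)}}
\end{equation}
for some $C_1,C_2>0$. For lighter tails the power is $R^{-\kappa}$, and the exponent of the correction is of order $\log R\,\log\log\log R/\log\log R$, again with different constants in the two bounds. Accordingly, the almost sure growth of the peaks of $u(t,\cdot)$ is described in \cite[Theorems B and C]{CK} by pairs of unspecified constants $L_*\le L^*$ and $M_*\le M^*$. Later work on the equation concerns other questions, such as moment growth \cite{SW} and spatial averages in dimension one \cite{BLW}.

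The two sides of \eqref{eq:ck} differ by an unbounded factor, and this leaves two problems open. Is $u(t,x)$ regularly varying? Do the upper and lower constants agree, and what are they? We solve both problems for classes of noises that contain the following examples.

\begin{example}[\bf Stable noise]
Here $\ol\lambda(z)=c_\lambda z^{-\alpha}$ for all $z>0$, with $0<\alpha<2\wedge\kappa$.
\end{example}

\begin{example}[\bf Compound Poisson noise with Pareto weights]\label{ex:pareto}
Here $\ol\lambda(z)=1\wedge z^{-a}$ for some $a>0$. Theorems B and C of \cite{CK} are stated for this family.
\end{example}

\subsection{Organization of the article}
The main results, Theorems~\ref{thm:rv} and \ref{thm:const}, are stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proof}. In Section~\ref{sec:app} we apply them to the spatial maxima of the solution. Two auxiliary estimates are proved in the Appendix.

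\section{Main results}\label{sec:main}
We fix $d\ge1$ and $t>0$. A drift in $\Lambda$ multiplies $u(t,\cdot)$ by a constant and affects none of our statements. We assume one of the following conditions, which describe heavy tails, light tails and the boundary case.
\begin{itemize}
\item[(H)] $\ol\lambda$ is regularly varying at infinity with exponent $-\alpha$, where $0<\alpha<\kappa$. Moreover, $\int_{(0,1]}z^{p_0}\lambda(dz)<\infty$ for some $p_0\in(1,\kappa)$ with $p_0\le2$.
\item[(L)] $\int(z+z^\kappa)\,\lambda(dz)<\infty$.
\item[(B)] $\int_{(0,1]}z\,\lambda(dz)<\infty$ and $\ol\lambda(z)\sim c_\lambda z^{-\kappa}$ for some $c_\lambda>0$.
\end{itemize}
Under (L) and (B) we put $\alpha=\kappa$.

\begin{theorem}\label{thm:rv}
Under each of the conditions {\rm(H)}, {\rm(L)} and {\rm(B)}, the random variable $u(t,x)$ is regularly varying with index $\alpha$.
\end{theorem}

Under (H), the slowly varying part of $\ol\lambda$ is arbitrary. For the next result we need a power tail. We define a function $\Psi$ as follows.
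\begin{itemize}
\item If (H) holds and $\ol\lambda(z)\sim c_\lambda z^{-\alpha}$, we put $\vt=\vt_\alpha$, $A=\alpha\,c_\lambda c_\alpha\Gamma(\vt)$ and
\[
\Psi(L)=(1+\vt)\big(A\,(t/\vt)^{\vt}L\big)^{1/(1+\vt)}.
\]
\item We put $h=1$ under (L) and $h=2$ under (B), and in both cases
\[
\Psi(L)=\frac{2h}d\,\frac{L\log\log L}{\log L}.
\]
\end{itemize}

\begin{theorem}\label{thm:const}
Assume {\rm(H)} with $\ol\lambda(z)\sim c_\lambda z^{-\alpha}$, or {\rm(L)}, or {\rm(B)}. Then
\[
\P(u(t,x)>R)=R^{-\alpha}\exp\big((1+o(1))\Psi(\log R)\big),\qquad R\to\infty.
\]
\end{theorem}

\begin{remark}
Neither theorem implies the other, and we do not determine the tail up to a factor $1+o(1)$. The bounds in \cite{CK} allow more small jumps than we do. In particular, we do not treat light-tailed noise of infinite variation.
\end{remark}

\begin{remark}
To use the idea of \cite{EG,DM}, we must find one factor that is large and that multiplies almost the whole solution. We sample a chain according to its weight and show that, given a large value of the solution, a second sample nearly coincides with it. A suitably chosen factor of the chain then has both properties. Under (H) this factor is a jump size. Under (L) and (B) it comes from the heat kernel.

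Some tools are taken from earlier work. Optimizing Markov's inequality over the exponent and building chains atom by atom are the methods behind \eqref{eq:ck}; we carry them out without losing a constant per atom. Size-biasing by a chain along a Brownian path is used in \cite{BL}.
\end{remark}

\section{Proofs of Theorems~\ref{thm:rv} and \ref{thm:const}}\label{sec:proof}
We write $L=\log R$ and $\|X\|_p=(\E|X|^p)^{1/p}$ for all $p>0$. The positive constants $c,C$ may depend on $d,t,\lambda$ and on parameters that have been fixed. They never depend on $R$ or on the length of a chain. The auxiliary results come first, and the main steps follow in Sections~\ref{sec:H} and \ref{sec:L}.

\subsection{Auxiliary results}
For space-time points $a,b$ we write $g(a,b)=g(b-a)$. Under (H), let $\nu$ be the restriction of $\lambda$ to $(1,\infty)$, let $\Lambda_<$ be the compensated noise formed by the other jumps, and put
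\begin{equation}\label{eq:K}
K(a,b)=g(a,b)+\sum_{k\ge1}\int g(a,a_1)\cdots g(a_k,b)\,\Lambda_<(da_1)\cdots\Lambda_<(da_k).
\end{equation}
The integrals run over increasing times between those of $a$ and $b$. This kernel is non-negative and has mean $g(a,b)$; see \cite{BCL}. Under (L) and (B) we put $\nu=\lambda$ and $K=g$. A free end is denoted by $K(a,*)=\int K(a,(t,y))\,dy$, so $g(a,*)=1$. We write $m_p=\int z^p\nu(dz)$.

Let $\omega$ be the Poisson process of atoms $(s,x,z)$ with intensity $\mu=ds\,dx\,\nu(dz)$. It is independent of $K$. A \emph{chain} is a finite, possibly empty, set $\gamma=\{a_1,\dots,a_n\}$ of atoms $a_i=(s_i,x_i,z_i)$ with $0=s_0<s_1<\dots<s_n<t$. Its \emph{gaps} are $\tau_i=s_i-s_{i-1}$. Its weight, seen from the root $a_0=(0,y)$, is
\[
w_y(\gamma)=K(a_0,a_1)\,z_1\,K(a_1,a_2)\cdots z_n\,K(a_n,*).
\]
We put $Y(y)=\sum_\gamma w_y(\gamma)$, $Y=Y(0)$ and $w=w_0$. By the series representation of the solution in \cite[Section 2]{CK} and time reversal, the fields $Y(\cdot)$ and $u(t,\cdot)$ have the same finite-dimensional distributions, for a suitable drift.

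Let $Z(a,b)$ be the corresponding sum over all chains leading from $a$ to $b$. Values of $K$ or $Z$ over disjoint time intervals are independent. We will often use Mecke's formula \cite[Chapter 4]{LP},
\begin{equation}\label{eq:mecke}
\E\sum_\gamma f(\gamma,\omega)=\sum_{n\ge0}\int_{s_1<\dots<s_n<t}\E f(\gamma,\omega\cup\gamma)\,\mu^{\otimes n}(d\gamma),\qquad f\ge0,
\end{equation}
and the following bound, valid for $f_i\ge0$ and $\theta>0$:
\begin{equation}\label{eq:lap}
\int_{\tau_1+\dots+\tau_n<t}\prod_if_i(\tau_i)\,d\tau\le e^{\theta t}\prod_i\int_0^tf_i(\tau)e^{-\theta\tau}d\tau .
\end{equation}

The next two lemmas are variants of estimates in \cite{BCL,CK}. They are proved in the Appendix.

\begin{lemma}\label{lem:mom}
Let $0<p<\kappa$. If the times of $a$ and $b$ differ by $\tau\in(0,t]$, then
\[
\|K(a,b)-g(a,b)\|_p\le C\tau^cg(a,b),\qquad\|K(a,*)\|_p\le C.
\]
If $m_p<\infty$, the same bounds hold for $Z$.
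\end{lemma}

By the Paley--Zygmund inequality, it follows that
\begin{equation}\label{eq:pz}
\P\big(K(a,b)\ge g(a,b)/2\big)\ge c,\qquad\text{also for }b=*.
\end{equation}

\begin{lemma}\label{lem:loc}
For $\varrho\ge1$ there are random variables $Y^\varrho(y)$, $y\in\Z^d$, forming a stationary field, such that $Y^\varrho(y)$ depends only on the noise at spatial distance less than $\varrho$ from $y$ and
\[
\P(|Y(y)-Y^\varrho(y)|>1)\le Ce^{-c\varrho^2}.
\]
\end{lemma}

\noindent{\bf Pairs of chains.}
Put $r=1\wedge(\alpha/2)$ under (H), and $r=1$ otherwise. Let $p$ be close to $\alpha$, with $p<\kappa$, and put $q=p-r$. Add a deterministic chain $\gamma=\{a_1,\dots,a_n\}$ to $\omega$. For $S\subset\{1,\dots,n\}$, let $W_S(y)$ be the total weight, seen from $(0,y)$, of those chains in $\omega\cup\gamma$ that meet $\gamma$ exactly in $\{a_i:i\in S\}$.

\begin{lemma}\label{lem:two}
Uniformly in $y$ and in $p$ close to $\alpha$,
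\[
\int\E\big[w(\gamma)^rW_S(y)^q\big]\,dx_1\cdots dx_n\le C\prod_{i\in S}c_pz_i^p\tau_i^{\vt_p-1}(1+C\tau_i^c)\prod_{i\notin S}Cz_i^r.
\]
Assume {\rm(L)} or {\rm(B)}, and let $S'\subset\{i:i-1,i\in S\}$. If we only count chains that contain an atom of $\omega$ between $a_{i-1}$ and $a_i$ for every $i\in S'$, the bound holds with the additional factor $\prod_{i\in S'}C\tau_i^c$.
\end{lemma}

\begin{proof}
The variable $W_S(y)$ is the product of the marks $z_i$, $i\in S$, and of independent factors $Z$. These factors link the root, the successive atoms indexed by $S$, and the free end.

Under (H), since $\alpha<\kappa$, we can fix $p_1<\kappa$ and $q_1<\alpha$ with $r/p_1+(\alpha-r)/q_1<1$. For $p$ close to $\alpha$, H\"older's inequality gives
\[
\E[w^rW_S^q]\le\|w\|_{p_1}^r\|W_S\|_{q_1}^q.
\]
Under (L) and (B) the weight $w$ is deterministic, and the same bound holds with $q_1=1\vee(2/d)$. Both norms factorize. By Lemma~\ref{lem:mom}, each kernel over a time interval of length $\tau$ may be replaced by $(1+C\tau^c)g$, and each free end by $C$.

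We now integrate over the spatial increments. Let $i\in S$ and let $j$ be its predecessor in $S\cup\{0\}$. If $j=i-1\ge1$, the integral is $\int g(\tau_i,x)^pdx=c_p\tau_i^{\vt_p-1}$. Otherwise we use $g(s_i-s_j,\cdot)^q\le C\tau_i^{-qd/2}$ and $\int g(\tau_l,x)^rdx=c_r\tau_l^{(1-r)d/2}\le C$. The integral over the increments $j+1,\dots,i$ is then at most $C^{i-j}\tau_i^{\vt_p-1}$. We charge the constant to the indices strictly between $j$ and $i$. If there are none, then $i=1$ and we charge it to the leading constant. Each atom after the last element of $S$ contributes at most $Cz_l^r$.

For the second statement, the factor $Z(a_{i-1},a_i)$ is replaced by $(Z-g)(a_{i-1},a_i)$ for $i\in S'$, and Lemma~\ref{lem:mom} applies again.
\end{proof}

\noindent{\bf Lower bounds.}

\begin{lemma}\label{lem:low}
Under {\rm(H)}, $\P(Y>R)\ge c\,\ol\lambda(CR)$ for large $R$. Under the conditions of Theorem~\ref{thm:const},
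\[
\P(Y>R)\ge R^{-\alpha}\exp\big((1-o(1))\Psi(L)\big).
\]
\end{lemma}

\begin{proof}
With probability at least $c\ol\lambda(CR)$ there is an atom with $t/2<s<t$, $|x|\le1$ and $z>CR$. Together with \eqref{eq:pz}, this gives the first claim.

For the second claim, fix a small $\delta>0$ and let $n=n(R)\to\infty$. Let $B$ be a set of triples $(\tau,x,z)$ with $\tau\le C/n$ and $\mu(B)\le C/n$. Start at $a_0=(0,0)$, and let $a_i$ be the earliest atom whose displacement from $a_{i-1}$ and whose mark form a point of $B$. By the strong Markov property of $\omega$, the first $n$ such triples have a $\mu^{\otimes n}$-density of at least $e^{-n\mu(B)}\ge c$ on $B^n\cap\{\sum\tau_i<t\}$.

Given $\omega$, the probability that $K\ge(1-\delta)g$ on all $n$ links and that $K(a_n,*)\ge1/2$ is at least $e^{-o(n)}$, by Lemma~\ref{lem:mom} and \eqref{eq:pz}. Hence, with $R'=2(1-\delta)^{-n}R$,
\begin{equation}\label{eq:greedy}
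\P(Y>R)\ge e^{-o(n)}\,\mu^{\otimes n}\Big(B^n\cap\Big\{\sum\tau_i<t,\ \prod z_ig(\tau_i,x_i)>R'\Big\}\Big).
\end{equation}
We will also use that a sum of $k$ independent standard exponential variables exceeds $v>0$ with probability at least $e^{-v}v^{k-1}/(k-1)!$.

\emph{The case {\rm(H)}.} Take $n=\lfloor\Psi(L)/(1+\vt)\rfloor$ and $\theta=(1+\delta)\vt n/t$. Then
\begin{equation}\label{eq:saddle}
A\theta^{-\vt}L/n\to(1+\delta)^{-\vt}.
\end{equation}
Consider the probability density $\theta^\vt g(\tau,x)^\alpha e^{-\theta\tau}/(c_\alpha\Gamma(\vt))$. Under it, the law of $(\theta\tau,\sqrt\theta x)$ does not depend on $\theta$, and $\theta\tau$ has mean $\vt$. Choose a compact set $D\subset(0,\infty)\times\R^d$ of probability at least $1-\delta$ under this law, such that the conditional mean of the first coordinate given $D$ differs from $\vt$ by less than $\delta\vt$. Choose $z_*\ge1$ such that $\ol\lambda(z)\ge(1-\delta)c_\lambda z^{-\alpha}$ for $z\ge z_*$. We take
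\[
B=\{(\theta\tau,\sqrt\theta x)\in D,\ z>z_*\}.
\]

Fix the displacements and put $y=R'/\prod g(\tau_i,x_i)$. Uniformly on $B^n$, we have $\log(y/z_*^n)=L+O(n\log n)\sim L$. Comparing the marks, one at a time, with Pareto variables, we find that $\{\prod z_i>y\}$ has mass at least
\[
\big((1-\delta)c_\lambda\big)^ny^{-\alpha}\,\frac{(\alpha\log(y/z_*^n))^{n-1}}{(n-1)!}.
\]
It remains to integrate $\prod g(\tau_i,x_i)^\alpha$ over the displacements. Under the above density conditioned on $D$, the law of large numbers gives $(1-\delta)\vt n<\theta\sum\tau_i<\theta t$ with probability tending to one. So the integral is at least
\[
\tfrac12\big((1-\delta)c_\alpha\Gamma(\vt)\theta^{-\vt}e^{(1-\delta)\vt}\big)^n.
\]
Stirling's formula, \eqref{eq:saddle} and $\log L=o(n)$ now yield
\[
\P(Y>R)\ge R^{-\alpha}e^{-O(\delta)n}\big(e^{1+\vt}A\theta^{-\vt}L/n\big)^n=R^{-\alpha}e^{(1-O(\delta))\Psi(L)},
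\]
where the constants in $O(\delta)$ do not depend on $\delta$.

\emph{The cases {\rm(L)} and {\rm(B)}.} Take $n=\lfloor(1-\delta)\frac2dL/\log L\rfloor$. Fix $z_*>0$ with $\ol\lambda(z_*)>0$, and let
\[
B=\{\tau<t/n,\ |x|\le\sqrt\tau,\ z>z_*\}.
\]
Put $e_d=1+d/2$. Then $\mu(B)=cn^{-e_d}$, and under the normalized restriction of $\mu$ to $B$ the variable $v=\log(t/(n\tau))$ is exponential with rate $e_d$. With $v'=\frac2d\log(z/z_*)$ we have $zg(\tau,x)\ge c\,(ne^{v+v'})^{d/2}$ on $B$.

Under (L) we only use $v'\ge0$. Under (B), the tail of $v'$ is at least $c$ times that of an exponential variable with rate $e_d$. The event in \eqref{eq:greedy} occurs if $\sum(v_i+v_i')$ exceeds
\[
\ell=\tfrac2dL-n\log n+Cn\ge\tfrac{2\delta}dL.
\]
Since $2e_d/d=\kappa$ and $\ell/n\ge c\log L$, we obtain
\[
\P(Y>R)\ge c^nn^{-e_dn}e^{-e_d\ell}\Big(\frac\ell{hn}\Big)^{hn-1}\ge R^{-\kappa}e^{(1-\delta-o(1))\Psi(L)}.
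\]
In all cases the claim follows by letting $\delta\downarrow0$.
\end{proof}

\subsection{Main steps under (H)}\label{sec:H}
For non-negative functions $\varphi_0,\varphi_1$ and a chain $\gamma$ in $\omega$, put
\[
Y_\gamma^\varphi(y)=\sum_{\gamma'}w_y(\gamma')\prod_{a\in\gamma\cap\gamma'}\varphi_1(z_a)\prod_{a\in\gamma\setminus\gamma'}\varphi_0(z_a),
\]
where $z_a$ is the mark of $a$. Let $0<\zeta\le1$. Since $\sum_S\zeta^{n-|S|}=(1+\zeta)^n$, any non-negative numbers $W_S$ satisfy
\[
\Big(\sum_SW_S\Big)^q\le(1+\zeta)^{nq}\sum_S\zeta^{-q(n-|S|)}W_S^q.
\]
We combine this with \eqref{eq:mecke}, Lemma~\ref{lem:two} and \eqref{eq:lap}. For $\theta\ge1$ the result is
\begin{equation}\label{eq:geom}
\E\sum_\gamma w(\gamma)^rY_\gamma^\varphi(y)^q\le Ce^{\theta t}\sum_{n\ge0}\Delta^n,
\end{equation}
where
\[
\Delta=(1+\zeta)^q\Big(c_p\Gamma(\vt_p)\theta^{-\vt_p}(1+C\theta^{-c})\int z^p\varphi_1^q\,d\nu+\frac{C}{\zeta^q\theta}\int z^r\varphi_0^q\,d\nu\Big).
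\]

\begin{proof}[\bf Proof of Theorem~\ref{thm:const} under (H)]
Take $p=\alpha-\vep$ and $\varphi_0=\varphi_1=1$. Since $r\le1$, we have $Y^p\le\sum_\gamma w(\gamma)^rY^q$. Moreover, $m_p\sim\alpha c_\lambda/\vep$ as $\vep\downarrow0$, and $\vt_p\ge\vt$.

Fix $\delta>0$ and let $\theta=(1+\delta)(A/\vep)^{1/\vt}$. Then
\[
\limsup_{\vep\downarrow0}\Delta\le(1+\zeta)^{\alpha}(1+\delta)^{-\vt},
\]
which is less than one for a small fixed $\zeta$. So, for small $\vep$,
\begin{equation}\label{eq:momH}
\E Y^{\alpha-\vep}\le C\exp\big((1+\delta)\,t\,(A/\vep)^{1/\vt}\big).
\end{equation}
We choose $\vep=\Psi(L)/((1+\vt)L)$. Then $t(A/\vep)^{1/\vt}=\vt\vep L$, and Markov's inequality gives $\P(Y>R)\le CR^{-\alpha}e^{(1+\delta)\Psi(L)}$. Lemma~\ref{lem:low} completes the proof.
\end{proof}

Theorem~\ref{thm:rv} under (H) is the case $F=\{0\}$ of the next result. Larger sets are needed in Section~\ref{sec:app}.

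\begin{proposition}\label{prop:block}
Assume {\rm(H)}. Let $F=F_R\subset\Z^d$ be non-empty finite sets with $\log|F|=o(\log R)$, and put $Y_F=\max_{y\in F}Y(y)$. Then
\[
\frac{\P(Y_F>bR)}{\P(Y_F>R)}\to b^{-\alpha},\qquad R\to\infty,\quad b>0.
\]
\end{proposition}

\begin{proof}
Put $\ol Y=\sum_{y\in F}Y(y)$, and let $y^*\in F$ satisfy $Y(y^*)=Y_F$. On $\{\ol Y>0\}$ we define two probability measures on chains,
\[
\pi(\gamma)=\frac1{\ol Y}\sum_{y\in F}w_y(\gamma),\qquad\pi'(\gamma)=\frac12\Big(\pi(\gamma)+\frac{w_{y^*}(\gamma)}{Y_F}\Big).
\]
Let $\Sigma(\gamma)=\sum_{a\in\gamma}\log z_a$. For an atom $a$ we put
\[
\chi_a=\sum_{\gamma\ni a}\pi(\gamma)\frac{\log z_a}{\Sigma(\gamma)},\qquad\pi'_a=\sum_{\gamma\ni a}\pi'(\gamma).
\]
Thus $\chi_a$ is the probability of selecting $a$ if we sample a chain from $\pi$ and then pick one of its atoms with probability proportional to the logarithm of its mark. In particular, $\sum_a\chi_a\le1$.

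\smallskip\noindent{\bf The selected atom is large and lies on almost all chains.}
We claim that, for fixed $M>1$,
\begin{equation}\label{eq:pivot}
\E\big[1-U\mid Y_F>R\big]\to0,\qquad\text{where }U=\sum_a\chi_a\pi'_a\1(z_a>M).
\end{equation}
Let $\Sigma_M(\gamma,\gamma')$ be the sum of $\log z_a$ over all $a\in\gamma\cap\gamma'$ with $z_a>M$. Then
\[
U=\sum_{\gamma\ne\emptyset}\sum_{\gamma'}\pi(\gamma)\pi'(\gamma')\frac{\Sigma_M(\gamma,\gamma')}{\Sigma(\gamma)}.
\]
Fix $\eta\in(0,1)$. We call $\gamma'$ \emph{bad for} $\gamma$ if $\Sigma_M(\gamma,\gamma')\le(1-\eta)\Sigma(\gamma)$. This always holds when $\gamma=\emptyset$. Let $Y_\gamma(y)$ be the total $w_y$-weight of the chains that are bad for $\gamma$.

On $\{Y_F>R\}$, these chains have $\pi'$-mass at most $R^{-1}\sum_{y\in F}Y_\gamma(y)$, and $\pi(\gamma)\le\sum_{y\in F}(w_y(\gamma)/R)^r$. Hence, on this event,
\begin{align}
1-U&\le2\eta+\sum_\gamma\pi(\gamma)\,\1\Big(\max_{y\in F}Y_\gamma(y)>\frac{\eta R}{|F|}\Big)\notag\\
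&\le2\eta+\frac{|F|^q}{\eta^qR^p}\sum_{y,y'\in F}\sum_\gamma w_{y}(\gamma)^rY_\gamma(y')^q.\label{eq:U}
\end{align}

Now fix a small $\vep>0$ and take $p=\alpha+\vep/2$, which is \emph{larger} than $\alpha$. Define
\[
\varphi_0(z)^q=z^{\vep(1-\eta)/\eta},\qquad\varphi_1(z)^q=\varphi_0(z)^q\,\1(z\le M)+z^{-\vep}\,\1(z>M).
\]
The factor that multiplies $w_y(\gamma')$ in $Y^\varphi_\gamma(y)$ equals
\[
\exp\Big(\frac\vep{\eta q}\big[(1-\eta)\Sigma(\gamma)-\Sigma_M(\gamma,\gamma')\big]\Big).
\]
It is at least one when $\gamma'$ is bad for $\gamma$, so $Y_\gamma\le Y_\gamma^\varphi$. Since $p-\vep<\alpha$, and $r+\vep/\eta<\alpha$ for small $\vep$, both integrals in $\Delta$ are finite. Therefore $\Delta<1$ for $\zeta=1$ and a large fixed $\theta$.

By \eqref{eq:geom} and translation invariance, the last term in \eqref{eq:U} has expectation at most $C|F|^{2+q}R^{-\alpha-\vep/2}$. This is $o(\P(Y_F>R))$ by the first part of Lemma~\ref{lem:low}. Letting $\eta\downarrow0$ proves \eqref{eq:pivot}.

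Fix $\delta\in(0,1)$, and let $\mathcal A$ be the set of atoms with $z_a>M$ and $\pi_a'>1-\delta/2$. We have $1-U\ge\frac\delta2(1-\sum_{a\in\mathcal A}\chi_a)$. Thus \eqref{eq:pivot} gives
\begin{equation}\label{eq:A}
\P(Y_F>R)\sim\E\Big[\1(Y_F>R)\sum_{a\in\mathcal A}\chi_a\Big].
\end{equation}

\smallskip\noindent{\bf Rescaling the selected atom.}
Adding an atom $a=(s,x,z)$ to $\omega$ changes $Y(y)$ into $Y(y)+zX_y$, where $X_y\ge0$ does not depend on $z$. Put $X=\max_{y\in F}X_y$ and $\ol X=\sum_{y\in F}X_y$. We may assume $X>0$, since otherwise $\chi_a=0$. In the new configuration,
\[
\chi_a=\frac{z\ol X}{\ol Y+z\ol X}\,\sigma(z).
\]
Here $\sigma$ is a mixture of the functions $\log z/(\log z+\Sigma)$, $\Sigma\ge0$, with weights that do not depend on $z$. So $\sigma$ is non-decreasing and $\sigma(z)/\log z$ is non-increasing.

Put $b'=b/(1-\delta)$. For $v>1\vee(1/b')$ it follows that
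\begin{align*}
\int_{(v,\infty)}\sigma\,d\lambda&\le\frac{\sigma(v)}{\log v}\int_{(v,\infty)}\log z\,\lambda(dz),\\
\int_{(b'v,\infty)}\sigma\,d\lambda&\ge\sigma(v)\Big(1\wedge\frac{\log(b'v)}{\log v}\Big)\ol\lambda(b'v).
\end{align*}
By Karamata's theorem, $\int_{(v,\infty)}\log z\,\lambda(dz)\sim\ol\lambda(v)\log v$. We can therefore fix $M$ so large that, for all such $\sigma$,
\begin{equation}\label{eq:shift}
\int_{(b'v,\infty)}\sigma\,d\lambda\ge(1-\delta)(b')^{-\alpha}\int_{(v,\infty)}\sigma\,d\lambda,\qquad v\ge M.
\end{equation}

We apply this with
\[
v=\max\Big(M,\ \frac{(1-\delta)R}X,\ \frac{(1-\delta)\ol Y}{\delta\ol X}\Big).
\]
Suppose that $a\in\mathcal A$ and that the new maximum exceeds $R$. Both measures in the definition of $\pi'$ then give mass more than $1-\delta$ to the chains through $a$, and this forces $z>v$. By \eqref{eq:A} and Mecke's formula,
\[
(1-o(1))\,\P(Y_F>R)\le\int_0^t\int_{\R^d}\E\int_{(v,\infty)}\sigma\,d\lambda\;dx\,ds .
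\]
Conversely, if $z>b'v$, the new maximum exceeds $bR$ and $\chi_a\ge\sigma(z)/(1+\delta/b)$. Since $\sum_a\chi_a\le1$, Mecke's formula also gives
\[
\P(Y_F>bR)\ge\frac1{1+\delta/b}\int_0^t\int_{\R^d}\E\int_{(b'v,\infty)}\sigma\,d\lambda\;dx\,ds .
\]
We use \eqref{eq:shift} and let $\delta\downarrow0$. This shows that
\[
\liminf_{R\to\infty}\frac{\P(Y_F>bR)}{\P(Y_F>R)}\ge b^{-\alpha}\qquad\text{for every }b>0.
\]
The same statement with $bR$ and $1/b$ in place of $R$ and $b$ is the matching upper bound.
\end{proof}

\subsection{Main steps under (L) and (B)}\label{sec:L}
Let $\gamma^*$ be a random chain, independent of $\omega$, built as follows. Its times form a Poisson process of rate $m_1$ on $(0,t)$. Its positions are those of an independent standard Brownian motion at these times. Its marks are iid with law $z\lambda(dz)/m_1$.

The law of $\gamma^*$ is $e^{-m_1t}w(\gamma)\mu^{\otimes n}(d\gamma)$ on chains of length $n$. Let $Y^*$ be the value of $Y$ in the configuration $\omega\cup\gamma^*$. By \eqref{eq:mecke},
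\begin{equation}\label{eq:sb}
\E[Yf(Y)]=e^{m_1t}\,\E f(Y^*),\qquad f\ge0.
\end{equation}

Write $\gamma^*=\{a_1,\dots,a_n\}$. For $2\le i\le n$, a chain in $\omega\cup\gamma^*$ \emph{keeps link} $i$ if $a_{i-1}$ and $a_i$ are consecutive atoms in it. For $2\le i\le n-1$ we put
\[
\upsilon_i=\frac{\tau_i}{\tau_i+\tau_{i+1}},\qquad V_i=\big(\upsilon_i(1-\upsilon_i)\big)^{-d/2}.
\]
Fix $M>1$ and $\eta\in(0,1)$. An index $i\in\{2,\dots,n-1\}$ is \emph{good} for a chain if the chain keeps the links $i$ and $i+1$ and $V_i>M$. A chain is \emph{bad} if it has at most $(1-\eta)n$ good indices. Let $Y^*_{\rm bad}$ be the total weight of the bad chains.

\begin{lemma}\label{lem:bad}
Fix $\beta<1$, and put $q=\frac2d(1-\vep)$ and $\theta=\vep^{-(h-\beta)/\vep}$. For small $\vep>0$ the following hold.
\begin{enumerate}
\item[\rm(1)] If $\beta<0$, then $\E(Y^*)^q\le Ce^{\theta t}$.
\item[\rm(2)] If $\beta=\eta/8$, then $\E(Y^*_{\rm bad})^q\le C\vep^{-1/2}e^{\theta t}$.
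\end{enumerate}
\end{lemma}

\begin{proof}
With $p=1+q$ we have $\vt_p=\vep$ and $m_p\le C\vep^{1-h}$. The \emph{type} of a chain is the pair $(S,S')$, where $S$ indexes the atoms of $\gamma^*$ on the chain, and $S'$ consists of those $i$ with $i-1,i\in S$ for which link $i$ is not kept. There are at most $4^n$ types. Hence the $q$th power of a sum over types is at most $C^n$ times the sum of the $q$th powers.

For each type we apply Lemma~\ref{lem:two} and \eqref{eq:lap} and integrate over the marks. An index $i$ contributes at most
\[
C\vep^{-h}\theta^{-\vep}=C\vep^{-\beta}\quad(i\in S\setminus S'),\qquad C\vep^{-1}\theta^{-c}\quad(i\in S'),\qquad C\theta^{-1}\quad(i\notin S).
\]
Since $\theta$ grows faster than every power of $1/\vep$, the last two bounds are at most $C\vep^{1-\beta}$. With $D=n-|S|+|S'|$, a type therefore contributes at most
\[
C^{n+1}e^{\theta t}\vep^{-\beta n+D}.
\]
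For $\beta<0$, summation over the types and over $n$ gives (1).

For (2), note that at most $2D$ of the links $2,\dots,n$ are not kept. Let $k$ be the number of indices $i$ for which the links $i$ and $i+1$ are kept but $V_i\le M$. A bad chain satisfies $\eta n\le2+4D+k$. Among these $k$ indices we can select a set $J$, no two elements of which are adjacent, with $|J|\ge k/2$. Thus
\[
D+|J|\ge(\eta n-2)/4.
\]
We sum over the at most $2^n$ possible sets $J$, and we retain the conditions $V_i\le M$, $i\in J$, in the integral over the gaps. They involve disjoint pairs $(\tau_i,\tau_{i+1})$ with $i,i+1\in S\setminus S'$. For such a pair,
\[
\iint(\tau_i\tau_{i+1})^{\vep-1}e^{-\theta(\tau_i+\tau_{i+1})}\1(V_i\le M)\,d\tau_i\,d\tau_{i+1}\le M^{2/d}\,\Gamma(2\vep)\,\theta^{-2\vep}.
\]
This improves the unrestricted value $\Gamma(\vep)^2\theta^{-2\vep}$ by a factor $C\vep$. Altogether,
\[
\E(Y_{\rm bad}^*)^q\le e^{\theta t}\sum_{n\ge0}C^{n+1}\vep^{-\beta n+(\eta n-2)/4}\le C\vep^{-1/2}e^{\theta t}.\qedhere
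\]
\end{proof}

\begin{proof}[\bf Proof of Theorems~\ref{thm:rv} and \ref{thm:const} under (L) and (B)]
Let $h'>h-\beta$ and take $\vep=h'\log\log L/\log L$ in Lemma~\ref{lem:bad}. Then $\theta=L^{(h-\beta)/h'+o(1)}=o(\Psi(L))$, and hence
\begin{equation}\label{eq:chern}
R^{-q}\vep^{-1/2}e^{\theta t}=R^{-2/d}\exp\big((h'/h+o(1))\Psi(L)\big).
\end{equation}
By \eqref{eq:sb}, we have $R\,\P(Y>R)\le C\,\P(Y^*>R)$. We apply Markov's inequality and part (1) of the lemma, and we let $\beta\uparrow0$ and $h'\downarrow h$. This gives the upper bound in Theorem~\ref{thm:const}. The lower bound is Lemma~\ref{lem:low}.

Next we use part (2) with $h-\beta<h'<h$. Comparing \eqref{eq:chern} with Lemma~\ref{lem:low}, we obtain
\begin{equation}\label{eq:negl}
\P(Y^*_{\rm bad}>\eta R)=o\big(\P(Y^*>R)\big).
\end{equation}

\smallskip\noindent{\bf An independent regularly varying factor.}
Given $\omega$ and $\gamma^*$, choose $I$ uniformly in $\{1,\dots,n\}$. Let $T\le Y^*$ be the total weight of the chains that keep the links $I$ and $I+1$. We put $T=0$ if $n=0$ or $I\in\{1,n\}$.

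Condition on $n$ and on $I=i\in\{2,\dots,n-1\}$. We have
\[
g(a_{i-1},a_i)\,g(a_i,a_{i+1})=V_i\;g(a_{i-1},a_{i+1})\,\big(2\pi(\tau_i+\tau_{i+1})\big)^{-d/2}e^{-|G|^2/2},
\]
where $G$ is the standardized position of the Brownian bridge from $a_{i-1}$ to $a_{i+1}$ at time $s_i$. The variable $\upsilon_i$ is uniform on $(0,1)$. It is independent of the collection formed by $G$, $z_i$, the atoms $a_j$ with $j\ne i$, and $\omega$.

Consequently $T=VX$, where $V=V_I$ and $X$ are independent. In the exceptional cases we take $X=0$ and let $V$ be an independent variable with the same law. Since $\P(V>v)\sim2v^{-2/d}$, the factor $V$ is regularly varying with index $2/d$.

By the definition of bad chains,
\[
\E\big[T\,\1(V>M)\mid\omega,\gamma^*\big]\ge(1-\eta)(Y^*-Y_{\rm bad}^*).
\]
Together with \eqref{eq:negl}, this yields
\[
\limsup_{R\to\infty}\E\big[1-T\,\1(V>M)/Y^*\mid Y^*>R\big]\le2\eta.
\]
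As $\eta$ is arbitrary, we conclude that for all $M>1$ and $\delta\in(0,1)$,
\[
(1-o(1))\,\P(Y^*>R)\le\P\big(VX>(1-\delta)R,\ V>M\big).
\]

\smallskip\noindent{\bf Rescaling this factor.}
Let $b>0$ and $b'=b/(1-\delta)$. Fix $M$ so large that
\[
\P(V>v)\le(1+\delta)(b')^{2/d}\,\P(V>b'v),\qquad v\ge M.
\]
We condition on $X$ and take $v=M\vee((1-\delta)R/X)$. Then
\[
(1-o(1))\,\P(Y^*>R)\le(1+\delta)(b')^{2/d}\,\P(VX>bR)\le(1+\delta)(b')^{2/d}\,\P(Y^*>bR).
\]
Let $\delta\downarrow0$ and use both $b$ and $1/b$. It follows that $Y^*$ is regularly varying with index $2/d$. Finally, \eqref{eq:sb} and Karamata's theorem give
\[
\P(Y>R)=e^{m_1t}\,\E\big[(Y^*)^{-1}\1(Y^*>R)\big]\sim e^{m_1t}\,\frac2{d+2}\,\frac{\P(Y^*>R)}R,
\]
which proves Theorem~\ref{thm:rv}.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Almost sure growth of the peaks}

\begin{corollary}\label{cor:peaks}
Assume the conditions of Theorem~\ref{thm:const}. Almost surely, as $N\to\infty$,
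\begin{equation}\label{eq:peaks}
\log\max_{y\in\Z^d,\,|y|\le N}u(t,y)=\frac d\alpha\log N+\frac{1+o(1)}\alpha\,\Psi\Big(\frac d\alpha\log N\Big).
\end{equation}
If $\lambda$ is finite and $\alpha<2/d$, the same holds for the supremum over $y\in\R^d$, $|y|\le N$.
\end{corollary}

\begin{remark}
Consider Example~\ref{ex:pareto}. For $a<\kappa$ we have $\alpha=a$, and the constants in Theorems B(ii), C(ii) and C(iv) of \cite{CK} are all equal to
\[
\frac{1+\vt}\alpha\Big(\frac d\alpha\,A\,(t/\vt)^\vt\Big)^{1/(1+\vt)}.
\]
In Theorem C(iii) we obtain $M_*=M^*=2d^2/(d+2)^2$ for $a>\kappa$, and twice this value for $a=\kappa$. Moreover, \eqref{eq:peaks} is a limit, whereas the cited results concern the upper limit.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:peaks}]
Put $L_N=\frac d\alpha\log N$ and $\log R=L_N+b\Psi(L_N)/\alpha$. By Theorem~\ref{thm:const},
\[
N^d\,\P(Y>R)=\exp\big((1-b+o(1))\Psi(L_N)\big).
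\]
For $b>1$ this is summable along $N=2^j$.

For $b<1$, take $\varrho=\log N$ and at least $c(N/\varrho)^d$ sites in the ball of radius $N$, at mutual distances at least $2\varrho$. The corresponding variables $Y^\varrho(y)$ are independent. By Lemma~\ref{lem:loc}, the probability that $Y(y)\le R-2$ at all these sites is at most
\[
\exp\big(-c(N/\varrho)^d[\P(Y>R)-Ce^{-c\varrho^2}]\big)+CN^de^{-c\varrho^2}.
\]
This is again summable along $N=2^j$. The Borel--Cantelli lemma and monotonicity in $N$ give \eqref{eq:peaks}.

For the last claim, only the upper bound is needed. Choose the drift so that $\Lambda$ is the sum of its atoms. Then $u(s,x)$ is stochastically increasing in $s$, and
\[
\sup_{|y|\le\sqrt d}u(t,y)\le1+\int_0^t\!\int\ol g(t-s,x)\,u(s,x)\,\Lambda(ds,dx),\qquad\ol g(s,x)=\sup_{|y|\le\sqrt d}g(s,y-x).
\]
Since $\alpha<2/d$, the integrals $\int_0^t\int\ol g^{\,p}$ are bounded for $p=\alpha-\vep$ close to $\alpha$. If $\alpha>1$, then $d=1$ and $\int_0^t\int\ol g<\infty$ as well. Inequality \eqref{eq:bdg} below shows that the $p$th moment of the supremum is at most $C\vep^{-1}\E Y^p$. By \eqref{eq:momH}, the supremum satisfies the upper bound of Theorem~\ref{thm:const}. A union bound over the lattice points completes the proof.
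\end{proof}

\subsection{A Fr\'echet limit for the maxima}

\begin{theorem}\label{thm:frechet}
Assume {\rm(H)}. There are constants $a_N>0$ such that
\[
\P\Big(\max_{y\in\{1,\dots,N\}^d}u(t,y)\le b\,a_N\Big)\to\exp(-b^{-\alpha}),\qquad N\to\infty,\quad b>0.
\]
They satisfy $c\le N^d\,\P(u(t,0)>a_N)\le C(\log N)^d$ for large $N$.
\end{theorem}

\begin{proof}
Put $\varrho=\lceil\log N\rceil$, $l=\varrho^{d+2}$ and $F=\{1,\dots,l\}^d$. The cube contains $k=\lfloor N/(l+2\varrho)\rfloor^d$ translates of $F$, separated by corridors of width $2\varrho$. Let
\[
a_N=\inf\{R:k\,\P(Y_F>R)\le1\}.
\]
We have $\P(Y>R)\le\P(Y_F>R)\le l^d\,\P(Y>R)$. Theorem~\ref{thm:rv} therefore gives $a_N=N^{d/\alpha+o(1)}$, and Proposition~\ref{prop:block} applies. Since $k\,\P(Y_F>a_N)\le1<k\,\P(Y_F>ba_N)$ for $b<1$, it shows that
\[
k\,\P(Y_F>ba_N)\to b^{-\alpha},\qquad b>0.
\]
In particular, $N^d\,\P(Y>a_N)\ge c$.

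By Lemma~\ref{lem:loc}, with probability $1-O(N^de^{-c\varrho^2})$, replacing $Y(y)$ by $Y^\varrho(y)$ changes all values in the cube by at most one. After this replacement the $k$ block maxima are iid. Hence the maximum over the blocks has the asserted limit.

It remains to discard the $O(N^d\varrho/l)$ sites outside the blocks. The set $F$ contains at least $c(l/\varrho)^d$ sites at mutual distances at least $2\varrho$, and $l^d\,\P(Y>a_N)\to0$. Lemma~\ref{lem:loc} and Theorem~\ref{thm:rv} thus yield
\[
\P(Y_F>a_N)\ge c\,(l/\varrho)^d\,\P(Y>a_N).
\]
So $N^d\,\P(Y>a_N)\le C\varrho^d$. The probability that $Y(y)>ba_N$ at some site outside the blocks is therefore $O(\varrho^{d+1}/l)$, which tends to zero.
\end{proof}

\appendix
\section{}
\subsection{Proof of Lemma~\ref{lem:mom}}
Let $\Lambda'$ be a pure-jump noise with L\'evy measure $\nu'$, put $m'_p=\int z^p\nu'(dz)$, and let $\Phi$ be predictable. Then
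\begin{equation}\label{eq:bdg}
\E\Big|\int\Phi\,d\Lambda'\Big|^p\le Cm'_p\int\|\Phi\|_p^p+C\Big(m_2'\int\|\Phi\|_p^2\Big)^{p/2}+C\Big(m_1'\int\|\Phi\|_p\Big)^p.
\end{equation}
The second term is present only if $p>2$. The third is present only if $p>1$ and $\Lambda'$ is not compensated. For $p\le1$ we consider only uncompensated noise, and then \eqref{eq:bdg} is subadditivity. For $p>1$ it is the standard moment inequality for compensated Poisson integrals (see Marinelli and R\"ockner \cite{MR}) combined with Minkowski's inequality.

Both $K$ and $Z$ are series $\sum_{k\ge0}I_k$ with
\[
I_k(a,b)=\int I_{k-1}(a,a')\,I_0(a',b)\,\Lambda'(da').
\]
For $K$ we have $I_0=g$ and $\Lambda'=\Lambda_<$, and by Jensen's inequality we may assume $p\ge p_0$. For $Z$ we have $I_0=K$, the noise $\Lambda'$ is the sum of the atoms of $\omega$, and $\Lambda_<$ is included in the initial $\sigma$-field. In both cases $\|I_0\|_p\le Cg$, where for $Z$ we use the result for $K$. The two factors in the integrand are independent.

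Let $\iota_k(\tau)$ be the supremum of $\|I_k(a,b)\|_p/g(a,b)$ over pairs with time difference $\tau$. The ratio $g(a,a')g(a',b)/g(a,b)$ is a Gaussian density in the spatial coordinate of $a'$. Its variance is $v=s(\tau-s)/\tau\le t$, where $s$ is the time from $a$ to $a'$. By \eqref{eq:gp} and \eqref{eq:bdg},
\[
\iota_k(\tau)^p\le C\int_0^\tau\iota_{k-1}(s)^p\,v^{\vt_p-1}\,ds .
\]
Here the second and third terms of \eqref{eq:bdg} have been absorbed by Jensen's inequality. For the second we use $v^{-1/2}\le Cv^{\vt_p-1}$, noting that $p>2$ forces $d=1$. For the third we use $1\le Cv^{\vt_p-1}$.

Induction gives
\[
\iota_k(\tau)^p\le\frac{C^{k+1}\tau^{k\vt_p}}{\Gamma((k+1)\vt_p)},
\]
and summation over $k\ge1$ proves the point-to-point bounds.

For a free end and $p\ge1$, we integrate by Minkowski's inequality. For $p<1$, the bound for $K$ follows from Jensen's inequality. For $Z$, subadditivity and \eqref{eq:gp} give
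\[
\E Z(a,*)^p\le\sum_{n\ge0}\frac{(Cm_p)^n}{\Gamma(1+n\vt_p)}<\infty.
\]

\subsection{Proof of Lemma~\ref{lem:loc}}
We may take $y=0$. Let $Q$ and $Q'$ be the open balls of radii $\varrho$ and $\varrho/2$. Under (H), define $K^Q$ by \eqref{eq:K} with $\Lambda_<$ restricted to $(0,t)\times Q$. This is a conditional expectation of $K$, so it is non-negative and has mean $g$. Under (L) and (B), put $K^Q=g$. Let $w^Q$ be the corresponding weights, and let $Y^\varrho$ be the sum of $w^Q(\gamma)$ over the chains located in $Q'$.

Assume (H), and let $a,b$ be located in $Q'$. The $k$th term of $K-K^Q$ is an integral over the configurations with at least one point outside $Q$. By iterating \eqref{eq:bdg}, its $p_0$th moment is at most $C^k$ times the integral of $\prod g^{p_0}$ over these configurations. By \eqref{eq:gp}, the spatial integral involves the probability that a Brownian bridge with endpoints in $Q'$, of variance parameter $1/p_0$ and duration at most $t$, leaves $Q$. This probability is at most $Ce^{-c\varrho^2}$. Summing over $k$ as above, we get
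\[
\E|K(a,b)-K^Q(a,b)|\le Ce^{-c\varrho^2}g(a,b).
\]
The same holds for $b=*$, with a Brownian motion in place of the bridge.

Let $\ol w(\gamma)=\prod z_ig(a_{i-1},a_i)$, which is the mean of $w(\gamma)$. For a chain of length $n$ in $Q'$, telescoping and independence give
\[
\E|w(\gamma)-w^Q(\gamma)|\le C(n+1)e^{-c\varrho^2}\,\ol w(\gamma).
\]
Choose $p\le1$ with $m_p<\infty$. By subadditivity, \eqref{eq:mecke} and Jensen's inequality,
\[
\E|Y-Y^\varrho|^p\le\sum_{n\ge0}\int\ol w(\gamma)^p\big[C(n+1)e^{-c\varrho^2}+\1(\gamma\text{ leaves }Q')\big]\,\mu^{\otimes n}(d\gamma).
\]
Under the weight $\ol w^{\,p}$, the positions are those of a Brownian motion with variance parameter $1/p$. The right-hand side is therefore at most
\[
Ce^{-c\varrho^2}\sum_{n\ge0}\frac{(n+1)(Cm_p)^n}{\Gamma(1+n\vt_p)},
\]
and Markov's inequality proves the lemma.

\end{document}
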